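\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Joining two shapes by the free motion \\ of a perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

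\begin{abstract}
We study the two-point problem for the irrotational Euler equation with a free boundary and no surface tension, in any dimension $d\geq 2$. Its solutions are the geodesics of the space of shapes considered by Liu, Pego and Slep\v{c}ev. We show that any two bounded open sets of the same volume are joined exactly by such a geodesic, made of countably many ellipsoids. We also show that, after a modification of arbitrarily small volume, the two sets are joined by a single smooth drop diffeomorphic to a ball. In both cases the action is as close as one wishes to the squared Wasserstein distance.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
A body of perfect incompressible fluid is left to itself in the vacuum of $\R^d$, $d\ge2$. If its motion is irrotational and if there is no surface tension, its domain $\Omega(t)$ is transported by a velocity field $v$ which satisfies
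\begin{align}
\label{eq:E1} &\partial_t v+(v\cdot\nabla)v+\nabla p=0 \ \text{ in } \ \Omega(t),\\
\label{eq:E2} &\dv v=0, \quad \curl v=0 \ \text{ in } \ \Omega(t),\\
\label{eq:E3} &p=0 \ \text{ on } \ \partial\Omega(t).
\end{align}
We ask which changes of shape can occur. Given two sets $\Omega_0$ and $\Omega_1$ of the same volume, is there a solution which occupies $\Omega_0$ at time $0$ and $\Omega_1$ at time $1$? Nothing acts on the fluid in the meantime.

This is a question about geodesics. Indeed, \eqref{eq:E1}-\eqref{eq:E3} describes the critical points, among incompressible motions with given initial and final shapes, of the action
\begin{equation*}
\cA=\int_0^1\!\!\int_{\Omega(t)}|v|^2\,dx\,dt .
\end{equation*}
For a fluid in a fixed container this point of view is due to V.~I.~Arnold \cite{Ar}. In that setting the two-point problem was solved locally by D.~Ebin and J.~Marsden \cite{EM}. A.~Shnirelman \cite{Sh} showed that shortest paths may fail to exist, and Y.~Brenier \cite{Br89} introduced a relaxed problem. A recent account can be found in \cite{DHM}.

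With a free boundary, the Cauchy problem is well understood for short times, see for instance \cite{Wu97,Wu99,Li,CS,IPTT}. The two-point problem was taken up by J.-G.~Liu, R.~Pego and D.~Slep\v{c}ev \cite{LPS}, who asked which sources and targets are connected by a geodesic. They introduced \emph{Euler sprays}, that is, countable unions of disjoint solutions, and proved the following.
\begin{itemize}
\item From any bounded open set $\Omega_0$ there starts a spray of ellipsoids whose final shape is arbitrarily close to $\Omega_1$ in the $L^\infty$ transport distance.
\item The infimum of $\cA$ over all incompressible paths of shapes is the squared Wasserstein distance. It is attained only by piecewise translations; these are studied further in \cite{LP}.
\item Every Wasserstein geodesic between compactly supported densities bounded by $1$ is a weak limit of sprays.
\end{itemize}
Two questions remain. The first, left open in \cite{LPS}, is whether the target can be reached exactly. The second is whether this flexibility is present in classical solutions. A spray has infinitely many components, which do not interact, whereas in a connected drop all the particles are coupled through the pressure. We answer both questions positively.

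\subsection{Notations and definitions}
Smooth means $C^\infty$, up to the boundary if there is one. We write $|A|$ for the volume of a set $A$, and $x=(x',x_d)\in\R^{d-1}\times\R$. For a matrix, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. A dot denotes a time derivative.

\begin{definition}
A \emph{drop} is a smooth map $\varphi:[0,1]\times\overline{\Omega(0)}\to\R^d$ with the following properties. The set $\overline{\Omega(0)}$ is diffeomorphic to a closed ball, $\varphi(0,\cdot)=\id$, and each $\varphi(t,\cdot)$ is an embedding. The field $v$ given by $v(t,\varphi)=\partial_t\varphi$ solves \eqref{eq:E1}-\eqref{eq:E3} in $\Omega(t):=\varphi(t,\Omega(0))$, with a smooth pressure $p$.
\end{definition}

\begin{definition}
A \emph{spray} is a countable family of drops whose positions, velocities and pressures are uniformly bounded, and whose domains are pairwise disjoint at each $t\in[0,1]$. We again write $\Omega(t)$ for the union of these domains and $\varphi$ for the flow.
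\end{definition}
By \eqref{eq:E3} and dominated convergence, a spray is a weak solution of the Euler system in $\R^d$ with density $\one_{\Omega(t)}$. It is an Euler spray in the sense of \cite{LPS}.

By a \emph{density} we mean a compactly supported measurable function $\rho:\R^d\to[0,1]$ with positive integral. Given two densities $\rho_0,\rho_1$ with the same integral, there is a convex Lipschitz function $\psi$ on $\R^d$ whose gradient $T=\nabla\psi$ pushes $\rho_0$ forward to $\rho_1$, see \cite{Br91}. This is the \emph{Brenier map}. The Wasserstein distance is given by
\begin{equation*}
W(\rho_0,\rho_1)^2=\int|T(x)-x|^2\rho_0(x)\,dx .
\end{equation*}
We identify sets with their characteristic functions. By the Cauchy-Schwarz inequality, every drop or spray satisfies $\cA\geq W(\Omega(0),\Omega(1))^2$.

\begin{definition}\label{def:limit}
Let $\rho_0$ be a density and $u\in L^\infty_{\rm loc}(\R^d;\R^d)$. The pair $(\rho_0,u)$ is a \emph{limit of drops} if there are drops $\varphi^l$, $l\ge1$, of volume $\int\rho_0$, with uniformly bounded positions and velocities, such that as $l\to\infty$
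\begin{equation*}
\one_{\Omega^l(0)}\overset{*}{\rightharpoonup}\rho_0 \ \text{ in } L^\infty,\qquad
\sup_{t\in[0,1]}\int_{\Omega^l(0)}|\partial_t\varphi^l(t,x)-u(x)|^2dx\to0,\qquad
\|p^l\|_\infty\to0 .
\end{equation*}
\end{definition}
Only the values of $u$ on $\{\rho_0>0\}$ matter. The definition implies that, for every continuous function $f$ and every $t\in[0,1]$,
\begin{equation}\label{eq:weak}
\int_{\Omega^l(t)}f\big(x,v^l(t,x)\big)\,dx\ \longrightarrow\ \int f\big(x+tu(x),u(x)\big)\rho_0(x)\,dx .
\end{equation}
In the limit the particles therefore travel on straight lines, as in a pressureless gas.

\subsection{Main results}
Our first result gives the exact connection.

\begin{theorem}\label{th:spray}
Let $\Omega_0$ and $\Omega_1$ be nonempty bounded open subsets of $\R^d$ of the same volume, let $T$ be their Brenier map, and let $\eps>0$. There is a spray of ellipsoids such that, for $i=0,1$, $\Omega(i)$ is a subset of full measure of $\Omega_i$, and such that
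\begin{equation}\label{eq:sprayest}
|\partial_t\varphi(t,x)-(T(x)-x)|\le\eps,\qquad 0\le p\le\eps .
\end{equation}
In particular $\cA^{1/2}\le W(\Omega_0,\Omega_1)+\eps|\Omega_0|^{1/2}$.
\end{theorem}

The second one concerns classical solutions.

\begin{theorem}\label{th:drop}
Let $\Omega_0$ and $\Omega_1$ be bounded measurable subsets of $\R^d$ of the same positive volume, and let $\eps>0$. There is a drop of that volume such that
\begin{equation*}
|\Omega(0)\,\triangle\,\Omega_0|<\eps,\qquad |\Omega(1)\,\triangle\,\Omega_1|<\eps,\qquad |\cA-W(\Omega_0,\Omega_1)^2|<\eps .
\end{equation*}
\end{theorem}

It is a consequence of the following more general statement.

\begin{theorem}\label{th:limit}
Let $\rho_0$ be a density. The pair $(\rho_0,u)$ is a limit of drops in each of the following cases.
\begin{enumerate}
\item[(a)] $u=T-\id$, where $T$ is the Brenier map from $\rho_0$ to another density $\rho_1$.
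\item[(b)] $u\in C_c^\infty(\R^d;\R^d)$, $u$ is a gradient if $d\ge3$, and for all $t\in[0,1]$ the function $\det(I+tDu)$ is positive and not smaller than $\rho_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The two ends of a spray are bounded open sets of the same volume. Hence Theorem \ref{th:spray} determines, up to null sets, all the pairs of shapes which are joined by a spray. By the result of \cite{LPS} recalled above, one cannot take $\eps=0$ in general.
\end{remark}

\begin{remark}
Some error in the shapes is unavoidable in Theorem \ref{th:drop}, since a drop keeps its topology. Our drops have thin margins of small volume, which extend outside $\Omega_0$ and $\Omega_1$. We make no claim about approximation in Hausdorff distance, nor about keeping $\Omega(0)=\Omega_0$ when $\Omega_0$ is smooth.
\end{remark}

\begin{remark}
In case (b), the inequality $\rho_0\le\det(I+tDu)$ says that the density of the gas never exceeds $1$, which is necessary by \eqref{eq:weak}. For $d=2$ the field $u$ may have vorticity, although each drop is irrotational. All three theorems can be transferred to a uniform gravity field by passing to a freely falling frame.
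\end{remark}

Here is the idea of the proofs. For Theorem \ref{th:spray}, we replace $T$ by monotone volume-preserving maps which are affine on more and more balls. These maps are no longer gradients. Their linear interpolation nevertheless leaves enough room for an irrotational ellipsoid to go from each ball to its exact image.

For Theorem \ref{th:limit}, we give the drop the form of a stack of sheets with spacing $\delta$, held together by a stem. Each sheet follows the motion $x+tu(x)$, and its thickness adjusts so as to preserve volume. The stem and the rims of the sheets are placed where $u=0$, so that their geometry produces no error. After a dilation by $1/\delta$ we have a solution up to an error of order $\delta$, on a large domain which is uniformly regular and thin. We then correct it into an exact solution on the whole interval $[0,1]$. The usual energy estimates require a lower bound for the Taylor coefficient $-\partial p/\partial\nu$. No uniform bound is available here, because part of the drop is almost at rest, so we work in a Gevrey class.

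Theorem \ref{th:spray} is proved in Section \ref{sec:spray}. The approximate solutions are built in Section \ref{sec:sheets}. In Section \ref{sec:proof} we correct them and obtain Theorems \ref{th:drop} and \ref{th:limit}.

\section{Sprays of ellipsoids}\label{sec:spray}

\subsection{An ellipsoid moving inside a linear interpolation}
Let $B$ be the open unit ball. For $A\in SL_d(\R)$ we set $S=(AA^T)^{1/2}$ and $m=\|S\|\ge1$. Then $AB=SB$, and the eigenvalues of $S$ lie in $[m^{1-d},m]$. Consider the open subset of $SL_d(\R)$
\begin{equation*}
\cU:=\big\{A\in SL_d(\R)\ :\ 2\|A-S\|<d^{-1}m^{-3d}\|S-I\|^2\big\}.
\end{equation*}
It contains every symmetric positive definite matrix of determinant $1$, except $I$. For $A\in\cU$, the bound $\|S-I\|\le m$ gives $\|A-S\|<m^{1-d}$, and therefore
\begin{equation}\label{eq:pos}
Ae\cdot e>0\ \text{ for all } e\neq0 .
\end{equation}
The solutions used below are Dirichlet's ellipsoids. Their description as geodesics, and the inclusion \eqref{eq:nest} for symmetric $A$, are taken from \cite{LPS}. We need this inclusion on all of $\cU$.

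\begin{lemma}\label{lem:ell}
For $A\in\cU$ there is a drop of the form $\varphi(t,x)=G(t)x$, $x\in\overline B$, with nonnegative pressure, such that $G(1)B=AB$ and
\begin{equation}\label{eq:nest}
G(t)B\subset\big((1-t)I+tA\big)B\ \text{ for all } t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Take orthonormal coordinates in which $S=\mathrm{diag}(\lambda_i)$. The hypersurface $\{a\in(0,\infty)^d:\prod a_i=1\}$ is connected and closed in $\R^d$. Hence it contains a geodesic $a(t)$, $t\in[0,1]$, from $(1,\dots,1)$ to $(\lambda_i)$. Its constant speed $\ell$ is at least $\|S-I\|$, and
\begin{equation*}
\ddot a_i=\frac{\beta}{a_i},\qquad \beta=\frac{\sum_j(\dot a_j/a_j)^2}{\sum_j a_j^{-2}} .
\end{equation*}
Put $G=\mathrm{diag}(a_i)$. Then $v_i=\dot a_ix_i/a_i$ and $p=\frac\beta2(1-\sum x_i^2/a_i^2)$ solve \eqref{eq:E1}-\eqref{eq:E3} in $G(t)B$.

Each $a_i$ is convex, so $a_i\le l_i:=1-t+t\lambda_i\le m$, and consequently $a_i\ge m^{1-d}$. It follows that $\beta\ge d^{-1}m^{-2d}\ell^2$ and $\ddot a_i\ge d^{-1}m^{-2d-1}\ell^2$. Thus
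\begin{equation*}
l_i^2-a_i^2\ge2a_i(l_i-a_i)\ge t(1-t)\,d^{-1}m^{-3d}\ell^2\ge2t(1-t)\|A-S\| .
\end{equation*}
For a unit vector $e$ we have $|A^Te|=|Se|$, whence
\begin{equation*}
\big|((1-t)I+tA)^Te\big|^2=\sum_i l_i^2e_i^2+2t(1-t)\,(A-S)e\cdot e\ \ge\ \sum_i a_i^2e_i^2 .
\end{equation*}
This inequality between support functions is \eqref{eq:nest}.
\end{proof}

\subsection{Making a volume-preserving map affine on a ball}
Statements of the following kind are known in convex integration \cite{MS} and in conservative dynamics \cite{AM}. We include a short proof.

\begin{lemma}\label{lem:aff}
Let $F$ be smooth near $x_0$, with $\det DF=1$. There is $C>0$ such that, for all small $r>0$, one can find a volume-preserving diffeomorphism $h$ of $\R^d$ with the following properties: $h-\id$ is compactly supported in $B(x_0,r)$, $\|Dh-I\|_\infty\le Cr$, and
\begin{equation*}
F(h(x))=F(x_0)+DF(x_0)(x-x_0)\ \text{ on } \ \overline B(x_0,r/8).
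\end{equation*}
\end{lemma}

\begin{proof}
Assume $x_0=0$. Let $g=DF(0)^{-1}(F-F(0))$ and $g_s(x)=g(sx)/s$, with $g_0=\id$. Near $0$, this is a smooth family of volume-preserving diffeomorphisms for $s\in[0,1]$, and $g_s(x)=x+O(|x|^2)$. Its velocity field $V_s=(\partial_sg_s)\circ g_s^{-1}$ is divergence-free and is $O(|x|^2)$. The antisymmetric matrix
\begin{equation*}
\Psi_s^{ij}(x)=\int_0^1\tau^{d-2}\big(V_s^i(\tau x)x_j-V_s^j(\tau x)x_i\big)\,d\tau
\end{equation*}
is smooth, is $O(|x|^3)$, and satisfies $\sum_j\partial_j\Psi_s^{ij}=V_s^i$.

Take $\chi\in C_c^\infty(B)$ equal to $1$ on $B(0,1/2)$. The field with components $\sum_j\partial_j(\chi(x/r)\Psi_s^{ij})$ is divergence-free, has gradient $O(r)$, and equals $V_s$ on $B(0,r/2)$. For small $r$, its flow $H$ from $s=0$ to $s=1$ coincides with $g$ on $B(0,r/4)$, and $g(B(0,r/4))\supset\overline B(0,r/8)$. We take $h=H^{-1}$.
\end{proof}

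\subsection{Proof of Theorem \ref{th:spray}}
As in \cite{LPS}, we rely on the partial regularity of the Brenier map.

\begin{theorem}[\cite{FK}, see also {\cite[Theorem 1.2]{DF}}]
Let $\Omega_0,\Omega_1$ be bounded open sets of the same volume. There are open subsets of full measure $\Omega_i'\subset\Omega_i$ such that $T:\Omega_0'\to\Omega_1'$ is a smooth diffeomorphism.
\end{theorem}

\noindent{\bf 1.} On $\Omega_0'$ the function $\psi$ is a smooth convex solution of $\det D^2\psi=1$. It is therefore real analytic, like any smooth solution of an analytic elliptic equation \cite{Mo}. Let $O=\{x\in\Omega_0':DT(x)\ne I\}$, and let $O^*$ be the union of the components of $\Omega_0'$ on which $T$ is a translation. By analyticity, $O\cup O^*$ has full measure in $\Omega_0$. By Vitali's theorem we cover almost all of $O^*$ with disjoint balls. Each of them is made a drop by giving it the constant velocity $T-\id$ and zero pressure.

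\medskip\noindent{\bf 2.} Call a diffeomorphism $F:\Omega_0'\to\Omega_1'$ \emph{admissible} if $F-T$ has compact support in $O$, and if $DF\in\cU$ and $|F-T|<\eps/2$ on $O$. The map $T$ is admissible. Call a closed ball $\overline{B'}\subset O$ \emph{good for $F$} if some ellipsoidal drop satisfying \eqref{eq:sprayest} starts from $B'$, ends at $F(B')$, and lies in $((1-t)\id+tF)(B')$ at each time $t$. This property depends only on the restriction of $F$ to $B'$.

Let $F$ be admissible and $x_0\in O$. For all small $r$, the map $F\circ h$ given by Lemma \ref{lem:aff} is admissible, because $\cU$ is open. Moreover $\overline B(x_0,r/8)$ is good for it. To see this, take $G$ from Lemma \ref{lem:ell} with $A=DF(x_0)$. The drop
\begin{equation*}
\varphi(t,x)=(1-t)x_0+tF(x_0)+G(t)(x-x_0),\qquad x\in\overline B(x_0,r/8),
\end{equation*}
has the required position, its velocity is $F(x_0)-x_0+O(r)$, and its pressure is $O(r^2)$.

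\medskip\noindent{\bf 3.} We construct admissible maps $F_n$ and an increasing sequence of finite families $\mathcal B_n$ of disjoint closed balls, good for $F_n$. We start with $F_0=T$ and $\mathcal B_0=\emptyset$. Let $O_n$ be the open set $O\setminus\bigcup\mathcal B_n$. By Vitali's theorem, there are finitely many disjoint closed balls in $O_n$ which cover at least half of its volume, and to each of which Step 2 applies with $F=F_n$. We modify $F_n$ in each of them to get $F_{n+1}$. We add to $\mathcal B_n$ the concentric balls whose radii are eight times smaller. Then
\begin{equation*}
|O_{n+1}|\le(1-8^{-d}/2)\,|O_n| ,
\end{equation*}
so the balls of $\bigcup_n\mathcal B_n$ cover almost all of $O$.

\medskip\noindent{\bf 4.} It remains to see that the drops do not meet. We claim that every admissible $F$ is monotone. Let $x,y\in\Omega_0'$, $e=y-x$, and $J=\{s\in(0,1):x+se\in O\}$. The second derivative of $s\mapsto\psi(x+se)$ is a nonnegative measure, so that
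\begin{equation*}
(T(y)-T(x))\cdot e\ge\int_JDT(x+se)e\cdot e\,ds .
\end{equation*}
The same formula holds with equality for $F-T$, which extends by zero to a smooth map on $\R^d$. Adding the two and using \eqref{eq:pos}, we find $(F(y)-F(x))\cdot e\ge0$.

Hence $(1-t)\id+tF$ is injective on $\Omega_0'$ for $t<1$, and it is injective for $t=1$ by definition. Any two of our drops lie in the images of two disjoint balls under $(1-t)\id+tF_n$, for $n$ large. They are therefore disjoint, and we have a spray. Finally $\Omega(1)\subset\Omega_1$ and $|\Omega(1)|=|\Omega(0)|=|\Omega_0|=|\Omega_1|$. Theorem \ref{th:spray} is proved. \qed

\section{Stacks of thin sheets}\label{sec:sheets}

\subsection{Approximate drops}
From now on the objects depend on a parameter $\delta$ which tends to $0$ along a sequence. Constants do not depend on $\delta$. For a smooth function $f(t,y)$, $t\in[0,1]$, we write $f=\cO(\epsilon)$ if, on its domain,
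\begin{equation*}
|\partial_y^\alpha f|\le\epsilon\,C^{1+|\alpha|}(|\alpha|!)^{3/2}\ \text{ for every multi-index }\alpha .
\end{equation*}
The ordinary symbol $O(\epsilon)$ refers to the uniform norm only. A fixed function which is $\cO(1)$ is called \emph{Gevrey}. We recall that there are Gevrey cutoff functions and mollifiers. The symbol $\cO$ obeys the usual rules for sums and products and is preserved by $\partial_y$. If $f=\cO(1)$ and $|f|\ge c>0$, then $1/f=\cO(1)$. It is convenient to use the norms
\begin{equation*}
\cN_r(f)=\sum_{n\ge0}\frac{r^n}{(n!)^{3/2}}\max_{|\alpha|=n}\|\partial_y^\alpha f\|_\infty .
\end{equation*}
By Leibniz's rule and the bound $(n+1)^{3/2}(r'/r)^n\le C(r_1)(r-r')^{-3/2}$, they satisfy
\begin{equation}\label{eq:Nr}
\cN_r(fg)\le\cN_r(f)\cN_r(g),\qquad \cN_{r'}(\partial_if)\le\frac{C(r_1)}{(r-r')^{3/2}}\,\cN_r(f)\quad\text{for }\ \frac{r_1}2\le r'<r\le r_1 .
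\end{equation}
For a local diffeomorphism $X$, we denote by $\nabla^X=(DX)^{-T}\nabla$, $\dv^X$ and $\Delta^X=\dv^X\nabla^X$ the Euclidean operators of the variable $x=X(y)$, written in the variable $y$.

\begin{definition}
A family of domains $D=D_\delta$, with boundaries $\Sigma$ and with closures diffeomorphic to a closed ball, is \emph{uniformly thin} if there are $r_0,R_0>0$ such that the following holds.
\begin{enumerate}
\item[(D1)] In each ball of radius $r_0$ centred on $\Sigma$, $D$ is, after a rotation, the subgraph of a function whose derivatives of each order are bounded independently of the ball and of $\delta$.
\item[(D2)] The unit outward normal to $\Sigma$ has an extension $\nu=\cO(1)$ to $\overline D$.
\item[(D3)] Each point of $D$ is within distance $R_0$ of the centre of a ball of radius $r_0$ which does not meet $D$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:approx}
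An \emph{approximate drop} consists of a uniformly thin family $D$, of smooth maps $\bar X:[0,1]\times\overline D\to\R^d$ and $\bar P:[0,1]\times\overline D\to\R$, and of a smooth function $\bar\Phi$ on $\overline D$, such that, with $\bar U=\partial_t\bar X$:
\begin{enumerate}
\item[(A1)] $D\bar X$, $(D\bar X)^{-1}$, $D\bar U$ and $\bar P$ are $\cO(1)$, and $\bar P=0$ on $\Sigma$;
\item[(A2)] $\partial_t\bar U+\nabla^{\bar X}\bar P$, \ $\Delta^{\bar X}\bar U$ \ and \ $\Delta^{\bar X}\bar P+|\nabla^{\bar X}\bar U|^2$ are $\cO(\delta)$;
\item[(A3)] at $t=0$, \ $\bar U-\nabla^{\bar X}\bar\Phi$ and $\Delta^{\bar X}\bar\Phi$ are $\cO(\delta)$;
\item[(A4)] for each $C>0$, if $\delta$ is small enough, every smooth map $X:\overline D\to\R^d$ such that $\|X-\bar X(t,\cdot)\|_{C^1}\le C\delta$ for some $t\in[0,1]$ is an embedding.
\end{enumerate}
\end{definition}
The maps $\bar X$ and $\bar U$ themselves need not be uniformly bounded.

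We fix a cylinder $\cC=\{|x'|<R,\ |x_d|<R\}$ and a closed ball $K\subset\cC$ which does not meet the axis $\{x'=0\}$. We let $\delta=R/N$, where $N$ is a large integer. The rest of this section is the proof of the following.

\begin{proposition}\label{pr:approx}
Let $u:\R^d\to\R^d$ and $\varrho:\R^d\to\R$ be Gevrey, $u$ being a gradient if $d\ge3$. Suppose that outside $K$ one has $u=0$ and $\varrho=2\theta$, for a constant $\theta\in(0,1/4]$, and that
\begin{equation}\label{eq:room}
0<\varrho<J_t:=\det(I+tDu)\ \text{ on } \R^d,\ \text{ for all } t\in[0,1].
\end{equation}
Then there is an approximate drop such that the sets $\delta\bar X(0,D)$ are uniformly bounded and
\begin{equation}\label{eq:init}
\one_{\delta\bar X(0,D)}\overset{*}{\rightharpoonup}\varrho\,\one_{\cC},\qquad
\delta\bar U(0,y)=u\big(\delta\bar X(0,y)\big)+O(\delta).
\end{equation}
\end{proposition}

\subsection{The reference domain}
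Consider the plane polygon
\begin{equation*}
\big((-1,1)\times(-N,N)\big)\ \cup\ \bigcup_{j=-N}^{N}(-N,N)\times(j-\theta,j+\theta).
\end{equation*}
Its sides meet at right angles and have length at least $2\theta$. We round off each corner, within distance $\theta/2$ of it, by a copy of one fixed arc: the graph of the convolution of $|\cdot|$ with an even Gevrey mollifier of small support. This gives a smooth Jordan domain $\Pi$, symmetric with respect to the vertical axis. We set
\begin{equation*}
D=\{y\in\R^d:(|y'|,y_d)\in\Pi\}.
\end{equation*}
A suitably normalized Riemann map is a diffeomorphism from the closed disc onto $\overline\Pi$ which commutes with the symmetry. It has the form $(s,z)\mapsto(sf_1(s^2,z),f_2(s^2,z))$, with $f_1>0$ and $f_2$ smooth. Then $y\mapsto(y'f_1(|y'|^2,y_d),f_2(|y'|^2,y_d))$ is a diffeomorphism from the closed ball onto $\overline D$.

The curve $\partial\Pi$ consists of segments and of copies of one Gevrey arc. So (D1) holds for $\Pi$, and (D2) follows with a Gevrey partition of unity. Both properties pass to $D$, since $\Sigma$ is flat in $\{|y'|<1/2\}$, while $y'/|y'|=\cO(1)$ in $\{|y'|\ge1/4\}$. For (D3), use the balls of radius $1/8$ centred at the points $(y',j+\frac12)$ with $|y'|\ge3$. Thus $D$ is uniformly thin.

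The set $\overline D\cap\{|y'|\ge2\}$ is the disjoint union of the \emph{sheets}
\begin{equation*}
D_j=\{y\in\overline D:\ |y'|\ge2,\ |y_d-j|\le\theta\},\qquad |j|\le N .
\end{equation*}
In the region $2\le|y'|\le N-1$, the sheet $D_j$ is the flat slab $|y_d-j|\le\theta$. On $D_j$ we write
\begin{equation*}
\xi=\delta\,(y',j),\qquad z=y_d-j .
\end{equation*}
Then $z=\cO(1)$. If $f$ is Gevrey, then $f(t,\xi)=\cO(1)$ and $\nabla_y[f(t,\xi)]=\cO(\delta)$.

\subsection{Moving the sheets}
That a thin free sheet moves ballistically to leading order is classical at the formal level, see for instance \cite{KG} for steady jets. We also need the motion across the sheet.

Let $Y_t=\id+tu$. By \eqref{eq:room} it is a proper local diffeomorphism of $\R^d$, hence a diffeomorphism. We define a vector $b(t,x)$, and the matrix $M$ with columns $\partial_1Y_t,\dots,\partial_{d-1}Y_t,b$, by
\begin{equation}\label{eq:b}
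\partial_iY_t\cdot\dot b=\partial_iu\cdot b\ \ (i<d),\qquad \partial_t\det M=0,\qquad b(0,x)=\frac{\varrho(x)}{2\theta}\,e_d .
\end{equation}
Write $\det M=q\cdot b$, where $q$ is the vector product of the first $d-1$ columns. These columns form a basis together with $q$. Hence \eqref{eq:b} is a linear differential equation $\dot b=\Gamma b$, where $\Gamma$ is a rational function of $t$ and $Du$ whose denominator stays away from $0$. The matrices $\Gamma$ and $\dot\Gamma$ are Gevrey. Summing the Picard series in a norm $\cN_r$, we see that $b$, $\dot b$ and $\ddot b$ are Gevrey on $[0,1]\times\R^d$. Outside $K$ we have $b=e_d$.

Let us record three facts:
\begin{equation}\label{eq:facts}
\det M=\frac{\varrho}{2\theta},\qquad M^T\ddot b=(b\cdot\ddot b)\,e_d,\qquad S:=\dot MM^{-1}\ \text{ is symmetric and trace-free}.
\end{equation}
The first is clear, and it gives $\tr S=0$. Differentiating the first relation of \eqref{eq:b} in time gives $\partial_iY_t\cdot\ddot b=0$ for $i<d$, which is the second. For the third, we check that $M^T\dot M=M^TSM$ is symmetric. For $i,k<d$, its entry $(i,k)$ is $\partial_ku_i+t\,\partial_iu\cdot\partial_ku$, which is symmetric because $u$ is a gradient or $d=2$. Its entries $(i,d)$ and $(d,i)$ agree by \eqref{eq:b}.

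Let $\phi(x)=\int_0^1u(\tau x',x_d)\cdot(x',0)\,d\tau$. This function vanishes near the axis, and $\partial_i\phi=u_i$ for $i<d$. On each sheet we set
\begin{align*}
\bar X&=\delta^{-1}Y_t(\xi)+z\,b(t,\xi),\\
\bar P&=\tfrac12(\theta^2-z^2)\,(b\cdot\ddot b)(t,\xi),\\
\bar\Phi&=\delta^{-2}\phi(\xi)+\delta^{-1}z\,(b\cdot u)(0,\xi)+\tfrac12z^2\,(b\cdot\dot b)(0,\xi).
\end{align*}
For small $\delta$ these formulas reduce to $\bar X=y$ and $\bar P=\bar\Phi=0$ when $2\le|y'|\le3$. We extend them by the same values to $|y'|\le2$, where all the expressions in (A2) and (A3) vanish. So we only have to check (A1)-(A3) on the sheets. Below, functions of $x$ are evaluated at $\xi$.

\medskip\noindent$\bullet$ We have $\bar U=\delta^{-1}u+z\dot b$ and $\partial_t\bar U=z\ddot b$. Consequently
\begin{equation}\label{eq:DX}
D\bar X=M+\cO(\delta),\qquad D\bar U=\dot M+\cO(\delta),\qquad D\partial_t\bar U=\ddot M+\cO(\delta).
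\end{equation}
The function $\bar P$ vanishes on the faces $z=\pm\theta$. It vanishes identically for $|y'|\ge N-1$, because $\xi\notin K$ there. Together with \eqref{eq:facts}, this gives (A1).

\medskip\noindent$\bullet$ By \eqref{eq:facts} and \eqref{eq:DX},
\begin{equation*}
(D\bar X)^T\partial_t\bar U=z\,(b\cdot\ddot b)\,e_d+\cO(\delta)=-\nabla\bar P+\cO(\delta),
\end{equation*}
which is the first estimate of (A2). Next $D\bar U(D\bar X)^{-1}=S+\cO(\delta)$. Differentiating once more gives $\Delta^{\bar X}\bar U=\cO(\delta)$, and taking the trace gives
\begin{equation}\label{eq:div}
\dv^{\bar X}\bar U=\cO(\delta).
\end{equation}
Since $\ddot MM^{-1}=\dot S+S^2$, we also get
\begin{equation*}
\Delta^{\bar X}\bar P=-\dv^{\bar X}\partial_t\bar U+\cO(\delta)=-\tr(S^2)+\cO(\delta)=-|\nabla^{\bar X}\bar U|^2+\cO(\delta).
\end{equation*}
This proves (A2).

\medskip\noindent$\bullet$ At $t=0$ we have $\partial_d\bar\Phi=b\cdot\bar U=\partial_d\bar X\cdot\bar U$. For $i<d$,
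\begin{align*}
\partial_i\bar\Phi&=\delta^{-1}u_i+z\,(\partial_ib\cdot u+b\cdot\partial_iu)+\cO(\delta),\\
\partial_i\bar X\cdot\bar U&=\delta^{-1}u_i+z\,(\partial_ib\cdot u+\dot b_i)+\cO(\delta),
\end{align*}
and $\dot b_i=b\cdot\partial_iu$ by \eqref{eq:b}. So $\nabla\bar\Phi=(D\bar X)^T\bar U+\cO(\delta)$. With \eqref{eq:div}, this gives (A3).

\medskip\noindent$\bullet$ Up to a set of volume $O(\delta)$, the set $\delta\bar X(0,D)$ is the disjoint union of the layers
\begin{equation*}
\big\{|x'|<R,\ |x_d-\delta j|<\tfrac\delta2\varrho(x',\delta j)\big\},\qquad |j|\le N .
\end{equation*}
The first part of \eqref{eq:init} follows by Riemann sums. The second part and the uniform boundedness are clear from the formulas.

\subsection{The sheets do not collide}
We finally prove (A4). Let $\|X-\bar X(t,\cdot)\|_{C^1}\le C\delta$. By (A1), $X$ is an immersion for small $\delta$. It suffices to show that
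\begin{equation*}
G:=\delta^{-1}Y_t^{-1}(\delta X)
\end{equation*}
is injective. Let $c=(DY_t)^{-1}b$. By Cramer's rule, $c_d=\det M/J_t=\varrho/(2\theta J_t)$. On $D_j$, Taylor's formula gives
\begin{equation}\label{eq:G}
G(y)=(y',j)+z\,c(t,\xi)+O(\delta),\qquad DG(y)=\big(e_1,\dots,e_{d-1},c(t,\xi)\big)+O(\delta).
\end{equation}
For $|y'|\le2$ we have $G(y)=y+O(\delta)$. Thus $G-\id$ is uniformly bounded. Suppose that $G(y)=G(\tilde y)$; then $|y-\tilde y|\le C_1$. Let $2\tau$ be the distance from $K$ to the union of $\partial\cC$ and the axis.

If $\dist(\delta y,K)\ge\tau$, then for small $\delta$ we have $G=\id+(X-\bar X)$ at $y$ and at $\tilde y$. By (D1), the Lipschitz constant of $X-\bar X$ on $\overline D$ is $O(\delta)$. Hence $y=\tilde y$.

If $\dist(\delta y,K)<\tau$, then $y$ and $\tilde y$ belong to the flat parts of two sheets $D_j$ and $D_{\tilde\jmath}$, far from the stem and from the rims. By \eqref{eq:room} and \eqref{eq:G}, for small $\delta$,
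\begin{equation*}
|G_d(y)-j|\le\frac12\max_{t,x}\frac{\varrho}{J_t}+O(\delta)<\frac12 ,
\end{equation*}
and likewise for $\tilde y$. So $j=\tilde\jmath$, and the segment $[y,\tilde y]$ lies in $D_j$. Along it, $DG$ is within $O(\delta)$ of a constant matrix whose inverse is uniformly bounded. Again $y=\tilde y$. Proposition \ref{pr:approx} is proved. \qed

\section{Proof of Theorems \ref{th:drop} and \ref{th:limit}}\label{sec:proof}

The main step is to find a true drop near each approximate one.

\begin{proposition}\label{pr:exact}
Consider an approximate drop. For small $\delta$ there is a drop such that $\Omega(0)=\bar X(0,D)$ and
\begin{equation*}
\big|v(0,\bar X(0,y))-\bar U(0,y)\big|\le C\delta\ \text{ on } D,\qquad |p|+|\nabla p|\le C\ \text{ in } \Omega(t),\ t\in[0,1].
\end{equation*}
\end{proposition}

The acceleration of the boundary depends on one derivative of its position, while the equation is of second order in time. This loss is harmless in a Gevrey class of order less than $2$. Spaces with a decreasing radius of regularity have been used for water waves since the work of Ovsjannikov, see \cite{ABZ} and its references. Q.~Su \cite{Su} used Gevrey spaces in dimension $2$ to dispense with the Taylor sign condition. Here we need estimates on a prescribed time interval which do not depend on the size of the domain.

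\subsection{Preliminaries}
The vector fields $Z_i=\partial_i-\nu_i\,\nu\cdot\nabla$, $i=1,\dots,d$, have $\cO(1)$ coefficients. They are tangent to $\Sigma$, where they give the components of the tangential gradient. For a word $w=(i_1,\dots,i_n)$ we put $|w|=n$ and $Z^w=Z_{i_1}\cdots Z_{i_n}$.

Let $1\le k\le5$. On $\overline D$ we denote by $|\cdot|_k$ the norm of $C^{k,1/2}$. On $\Sigma$ we set $|f|_k=\sum_{|w|\le k}\|Z^wf\|_{C^{1/2}(\Sigma)}$. By (D1) this is uniformly equivalent to the $C^{k,1/2}$ norm defined by charts. Note that
\begin{equation}\label{eq:tang}
|f|_{4}\le|f|_3+\sum_i|Z_if|_3\ \text{ on } \ \Sigma .
\end{equation}
Throughout, $L$ is one of the operators $\Delta$, $\Delta^{\bar X(0)}$, $\Delta^{\bar X(t)}$. By (A1), it is uniformly elliptic, has $\cO(1)$ coefficients, and has no term of order zero.

\begin{lemma}\label{lem:schauder}
For $1\le k\le3$ and $f\in C^{k+2,1/2}(\overline D)$, one has $|f|_{k+2}\le C\big(|Lf|_k+|f_{|\Sigma}|_{k+2}\big)$.
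\end{lemma}

\begin{proof}
The local interior and boundary Schauder estimates \cite[Chapter 6]{GT} are uniform by (D1). They give the inequality with the additional term $C\|f\|_\infty$. So it suffices to prove that $m:=\max f\le C\|Lf\|_\infty$ whenever $f\le0$ on $\Sigma$.

Suppose that $m=f(y_0)>0$, and let $y_1$ be the centre which (D3) associates with $y_0$. Let $h(s)=e^{-\mu r_0^2}-e^{-\mu s^2}$. For a large fixed $\mu$, the function $H(y)=h(|y-y_1|)$ satisfies $H\ge0$ and $LH\le-c_0<0$ in $D\cap B(y_1,2R_0)$. The maximum principle in this set gives
\begin{equation*}
f\le\Big(\frac{m}{h(2R_0)}+\frac{\|Lf\|_\infty}{c_0}\Big)H .
\end{equation*}
We evaluate at $y_0$ and use $H(y_0)\le h(R_0)<h(2R_0)$.
\end{proof}

Let $\sigma>0$ and $\gamma_n=\sigma^n(n!)^{-3/2}$. For $\cM=\overline D$ or $\cM=\Sigma$, let $\cG^k(\cM)$ be the Banach space of functions $f$ such that all the $Z^wf$ belong to $C([0,1];C^{k,1/2}(\cM))$ and
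\begin{equation*}
\|f\|_k:=\sum_{n\ge0}\gamma_n[f]_{k,n}<\infty,\qquad [f]_{k,n}:=\max_{|w|=n}\ \sup_{t\in[0,1]}e^{-nt}|Z^wf(t)|_k .
\end{equation*}
The supremum in time is taken inside the sum, in the manner of Chemin and Lerner \cite{CL}. We use the same notation for vectors and matrices. Functions of $y$ alone are regarded as constant in time.

\begin{lemma}\label{lem:G}
One can fix $\sigma>0$, independently of $\delta$, so that the following holds with uniform constants.
\begin{enumerate}
\item[(i)] $\|fg\|_k\le C\|f\|_k\|g\|_k$, and the restriction $\cG^k(\overline D)\to\cG^k(\Sigma)$ is bounded.
\item[(ii)] Each function which is $\cO(\epsilon)$ in {\rm(A1)-(A3)}, with $\epsilon=1$ or $\epsilon=\delta$, has norm at most $C\epsilon$ in $\cG^k(\overline D)$. So does its value at $t=0$.
\item[(iii)] For $k\le4$, the operators $\partial_i:\cG^{k+1}(\overline D)\to\cG^k(\overline D)$ are bounded.
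\item[(iv)] For $k\le3$, the map $f\mapsto(Lf,f_{|\Sigma})$ is an isomorphism from $\cG^{k+2}(\overline D)$ onto $\cG^k(\overline D)\times\cG^{k+2}(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $Z^w(fg)=\sum Z^{w'}f\,Z^{w''}g$, where the sum runs over the $2^{|w|}$ splittings of $w$ into two complementary subwords. Since
\begin{equation}\label{eq:gamma}
\binom nj\gamma_n\le\gamma_j\gamma_{n-j},
\end{equation}
the product estimate follows. Restriction commutes with the $Z_i$, and (i) is proved.

Let $Q$ be a differential operator of order at most $q$, where $q\le2$, with $\cO(\epsilon)$ coefficients. For $w=(i_1,\dots,i_j)$ let $Q_w=[Z_{i_1},[\dots,[Z_{i_j},Q]\dots]]$, and let $Q_\emptyset=Q$. These operators have order at most $q$, and by induction
\begin{equation}\label{eq:leib}
Z^wQf=\sum Q_{w'}Z^{w''}f .
\end{equation}
We claim that, for $k+q\le5$,
\begin{equation}\label{eq:comm}
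|Q_wf|_k\le\epsilon\,C^{j+1}(j!)^{3/2}|f|_{k+q},\qquad j=|w| .
\end{equation}
The coefficients of $[Z_i,Q]$ are sums of a bounded number of products. In each product, one factor is a coefficient of $Q$ or one of its first derivatives. The other is a derivative of order at most $2$ of a coefficient of $Z_i$. So by \eqref{eq:Nr}, for a small fixed $r_1$, one commutator costs a factor $C(r-r')^{-3/2}$ when the norm $\cN_r$ of the coefficients is replaced by $\cN_{r'}$. We go from $r_1$ to $r_1/2$ in $j$ equal steps. The coefficients of $Q_w$ are then bounded by $\epsilon\,C^{j+1}j^{3j/2}$ in the norm $\cN_{r_1/2}$, which controls the $C^{5,1/2}$ norm by (D1). As $j^j\le e^jj!$, we get \eqref{eq:comm}.

By \eqref{eq:gamma}-\eqref{eq:comm}, for small $\sigma$ we have $\|Qf\|_k\le C\epsilon\|f\|_{k+q}$. Taking $Q=\partial_i$ gives (iii). Taking for $Q$ a multiplication operator, and $f=1$, gives (ii). Taking $Q=L$ shows that the map in (iv) is bounded.

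Now let $(g,g_0)\in\cG^k(\overline D)\times\cG^{k+2}(\Sigma)$. Solving $Lf=g$, $f_{|\Sigma}=g_0$ at each time, we obtain a unique $f\in C([0,1];C^{k+2,1/2}(\overline D))$. We have
\begin{equation*}
LZ^wf=Z^wg-\sum_{w'\ne\emptyset}L_{w'}Z^{w''}f,\qquad (Z^wf)_{|\Sigma}=Z^wg_0 .
\end{equation*}
By induction on $|w|$ and Schauder regularity, all the $Z^wf$ belong to $C([0,1];C^{k+2,1/2}(\overline D))$. Let $s_n=\sum_{i\le n}\gamma_i[f]_{k+2,i}$. Lemma \ref{lem:schauder}, \eqref{eq:gamma} and \eqref{eq:comm} give
\begin{equation*}
s_n\le C\big(\|g\|_k+\|g_0\|_{k+2}\big)+C\sum_{j\ge1}(C\sigma)^j\,s_n .
\end{equation*}
For small $\sigma$ the last term is at most $s_n/2$. Letting $n\to\infty$ proves (iv).
\end{proof}

The weight $e^{-nt}$ is what recovers the lost derivative. We put $\cI f(t)=\int_0^tf(s)\,ds$ and, for $\Lambda\ge1$, $\|f\|_{k,\Lambda}=\|e^{-\Lambda t}f\|_k$. Note that $\|f\|_{k,\Lambda}\le\|f\|_k\le e^\Lambda\|f\|_{k,\Lambda}$.

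\begin{lemma}\label{lem:int}
For $f\in\cG^3(\Sigma)$ and $\Lambda\ge1$ one has, with $C$ independent of $\Lambda$,
\begin{equation*}
\|\cI f\|_{3,\Lambda}\le\Lambda^{-1}\|f\|_{3,\Lambda},\qquad \|\cI^2f\|_{4,\Lambda}\le C\Lambda^{-1/2}\|f\|_{3,\Lambda}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $f_n=[e^{-\Lambda t}f]_{3,n}$. For $|w|=n$ we have $|Z^wf(t)|_3\le e^{(n+\Lambda)t}f_n$. Each integration in time gains a factor $(n+\Lambda)^{-1}$, which gives the first estimate. By \eqref{eq:tang} we also have $|Z^wf(t)|_4\le Ce^{(n+\Lambda)t}(f_n+f_{n+1})$. Since $\gamma_n=\sigma^{-1}(n+1)^{3/2}\gamma_{n+1}$,
\begin{equation*}
\gamma_n[e^{-\Lambda t}\cI^2f]_{4,n}\le C\,\frac{(n+1)^{3/2}}{(n+\Lambda)^2}\,(\gamma_nf_n+\gamma_{n+1}f_{n+1}).
\end{equation*}
The fraction is at most $\Lambda^{-1/2}$, and we sum over $n$.
\end{proof}

\subsection{An equation for the acceleration of the boundary}
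We first correct the initial velocity. Let $\chi$ solve $\Delta^{\bar X(0)}\chi=-\Delta^{\bar X(0)}\bar\Phi$, with $\chi=0$ on $\Sigma$, and set
\begin{equation*}
\Phi=\bar\Phi+\chi,\qquad \zeta_0=\big(\nabla^{\bar X(0)}\Phi-\bar U(0)\big)_{|\Sigma}.
\end{equation*}
By (A3) and Lemma \ref{lem:G}, we have $\|\chi\|_5\le C\delta$ and $\|\zeta_0\|_4\le C\delta$.

Let $E$ be the harmonic extension from $\Sigma$ to $D$. It is bounded from $\cG^4(\Sigma)$ to $\cG^4(\overline D)$. Let $(\eta,\zeta)$ belong to the ball
\begin{equation*}
\mathcal V=\big\{(\eta,\zeta)\in\cG^4(\Sigma)^d\times\cG^3(\Sigma)^d\ :\ \|\eta\|_4+\|\zeta\|_3<r_*\big\}.
\end{equation*}
These are corrections to the position and to the velocity of the boundary. We set $X=\bar X+E\eta$, and we define $U=\bar U+U'$ and $P=\bar P+P'$ by
\begin{alignat}{2}
\label{eq:U} \Delta^XU'&=-\Delta^X\bar U,\qquad& U'_{|\Sigma}&=\zeta,\\
\label{eq:P} \Delta^XP'&=-\Delta^X\bar P-|\nabla^XU|^2,\qquad& P'_{|\Sigma}&=0 .
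\end{alignat}
Finally we put
\begin{equation*}
F(\eta,\zeta)=-\big(\partial_t\bar U+\nabla^XP\big)_{|\Sigma}.
\end{equation*}

\begin{lemma}\label{lem:F}
There are $r_*,C>0$ such that $F$ maps $\mathcal V$ into $\cG^3(\Sigma)^d$, with $\|P'\|_4\le C$ on $\mathcal V$ and $\|F(0,0)\|_3\le C\delta$. Moreover, for all $\Lambda\ge1$,
\begin{equation}\label{eq:lip}
\|F(\eta_1,\zeta_1)-F(\eta_2,\zeta_2)\|_{3,\Lambda}\le C\big(\|\eta_1-\eta_2\|_{4,\Lambda}+\|\zeta_1-\zeta_2\|_{3,\Lambda}\big).
\end{equation}
\end{lemma}

\begin{proof}
Call a map on $\mathcal V$ \emph{regular} if it is of class $C^1$ and if it is bounded, together with its differential, uniformly in $\delta$. We use Lemma \ref{lem:G} repeatedly.

For small $r_*$, a Neumann series shows that $(DX)^{-1}$ is regular with values in $\cG^3$. So $\Delta^X$ is regular with values in the bounded operators $\cG^{k+2}\to\cG^k$, for $k=1,2$, and it differs from $\Delta^{\bar X}$ by $O(r_*)$. Reducing $r_*$, a second Neumann series shows that its Dirichlet problem has a regular solution operator. From \eqref{eq:U}, $U'$ is regular with values in $\cG^3$. Hence $\nabla^XU$ and the right-hand side of \eqref{eq:P} are regular with values in $\cG^2$. Then $P'$ is regular with values in $\cG^4$, and $F$ is regular with values in $\cG^3(\Sigma)$. Observe that $\bar X$ and $\bar U$ enter only through their derivatives.

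For $(\eta,\zeta)=(0,0)$, condition (A2) gives in turn $\|U'\|_3\le C\delta$, $\|P'\|_4\le C\delta$ and $\|F\|_3\le C\delta$.

The differential of $F$ at a point is built from $E$, spatial derivatives, restriction to $\Sigma$, products with fixed functions, and solution operators of Dirichlet problems. All of these commute with multiplication by $e^{-\Lambda t}$. So the bound on the differential holds, with the same constant, for the norms $\|\cdot\|_{k,\Lambda}$. As $\mathcal V$ is convex, \eqref{eq:lip} follows.
\end{proof}

Our unknown is the correction $a\in\cG^3(\Sigma)^d$ to the acceleration of the boundary. It should satisfy
\begin{equation}\label{eq:fix}
a=\cK(a):=F\big(t\zeta_0+\cI^2a,\ \zeta_0+\cI a\big).
\end{equation}

\subsection{Existence of a fixed point}
By Lemmas \ref{lem:int} and \ref{lem:F}, we can fix $\Lambda$, independently of $\delta$, so that $\cK$ is $\frac12$-Lipschitz for $\|\cdot\|_{3,\Lambda}$ wherever it is defined. We also have $\|\cK(0)\|_{3,\Lambda}\le C_0\delta$. If $\|a\|_{3,\Lambda}\le2C_0\delta$, then
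\begin{equation}\label{eq:small}
\|t\zeta_0+\cI^2a\|_4+\|\zeta_0+\cI a\|_3\le Ce^\Lambda\delta ,
\end{equation}
which is less than $r_*$ for small $\delta$. So $\cK$ is a contraction of the ball $\|a\|_{3,\Lambda}\le2C_0\delta$ into itself, and \eqref{eq:fix} has a solution $a$ there. Let $\eta,\zeta,X,U,P$ be the associated functions.

These functions are smooth. Indeed, the $Z_i$ span the tangent spaces of $\Sigma$, so that $a\in C([0,1];C^\infty(\Sigma))$. If $a$ is of class $C^j$ in time with values in $C^\infty$, then $\eta$ and $\zeta$ are of class $C^{j+1}$. By elliptic regularity, for fixed $\delta$, so are $X$, $U$ and $P$. By \eqref{eq:fix}, so is $a$.

\subsection{The fixed point is a drop}
By \eqref{eq:small} and (A4), each $X(t,\cdot)$ is an embedding. We set $\Omega(t)=X(t,D)$, $v=U\circ X^{-1}$ and $p=P\circ X^{-1}$. By \eqref{eq:U} and \eqref{eq:P},
\begin{equation}\label{eq:ell}
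\Delta v=0,\quad \Delta p=-|\nabla v|^2\ \text{ in } \Omega(t),\qquad p=0\ \text{ on } \partial\Omega(t).
\end{equation}
On $\Sigma$ we have $\partial_tX=U$ and, by \eqref{eq:fix}, $\partial_tU=-\nabla^XP$. So the boundary moves with the velocity $v$, and the flow $\varphi$ of $v$ maps $\overline{\Omega(0)}$ diffeomorphically onto $\overline{\Omega(t)}$. Moreover, with $D_t=\partial_t+v\cdot\nabla$, the field
\begin{equation*}
g:=D_tv+\nabla p
\end{equation*}
vanishes on $\partial\Omega(t)$. We have to show that $g$, $\curl v$ and $\dv v$ vanish in $\Omega(t)$.

\medskip\noindent{\bf 1.} At $t=0$ we have $X=\bar X$. The fields $v(0)$ and $\nabla(\Phi\circ X(0)^{-1})$ are harmonic and agree on the boundary, so they are equal. Hence $\curl v(0)=0$ and $\dv v(0)=0$.

\medskip\noindent{\bf 2.} Let $\omega_{ji}=\partial_jv_i-\partial_iv_j$. Summing over repeated indices, we deduce from \eqref{eq:ell} that
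\begin{equation*}
\Delta g_i=2\,\partial_kv_j\,\partial_k\partial_jv_i-2\,\partial_kv_j\,\partial_k\partial_iv_j=2\,\partial_k(\partial_kv_j\,\omega_{ji}).
\end{equation*}
As $g=0$ on the boundary, it follows that $\|\nabla g\|_{L^2}\le2\|\nabla v\|_\infty\|\omega\|_{L^2}$. On the other hand, the definition of $g$ gives
\begin{equation*}
D_t\omega_{ji}+\partial_jv_k\,\omega_{ki}-\partial_iv_k\,\omega_{kj}=\partial_jg_i-\partial_ig_j .
\end{equation*}
Therefore $\frac d{dt}\int_{\Omega(t)}|\omega|^2\le C\|\nabla v\|_\infty\int_{\Omega(t)}|\omega|^2$. By Gronwall's lemma $\omega=0$, and then $g=0$.

\medskip\noindent{\bf 3.} Since $g=0$ and $\nabla v$ is symmetric, $D_t\dv v=-\partial_jv_k\,\partial_kv_j-\Delta p=0$. Hence $\dv v=0$.

\medskip
Thus $\varphi$ is a drop. The bound on $p$ and $\nabla p$ follows from (A1) and Lemma \ref{lem:F}. The bound on the initial velocity follows from $U(0)=\nabla^{\bar X(0)}\Phi$, from (A3) and from $\|\chi\|_5\le C\delta$. Proposition \ref{pr:exact} is proved. \qed

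\subsection{Conclusion}

\subsubsection{Case of Gevrey data}
If $(\Omega,v,p)$ is a drop and $\lambda>0$, then so is
\begin{equation}\label{eq:scale}
\big(\lambda\Omega(t),\ \lambda v(t,x/\lambda),\ \lambda^2p(t,x/\lambda)\big).
\end{equation}
Let $u$ and $\varrho$ be as in Proposition \ref{pr:approx}. We apply Propositions \ref{pr:approx} and \ref{pr:exact}, and then \eqref{eq:scale} with $\lambda=\delta$. The resulting drops $\varphi^\delta$ have pressure $O(\delta^2)$ and acceleration $O(\delta)$. With \eqref{eq:init}, we obtain
\begin{equation}\label{eq:gevlim}
\one_{\Omega^\delta(0)}\overset{*}{\rightharpoonup}\varrho\,\one_\cC,\qquad
\sup_{t,x}|\partial_t\varphi^\delta(t,x)-u(x)|\le C\delta,\qquad \|p^\delta\|_\infty\le C\delta^2 .
\end{equation}
By construction, $\Omega^\delta(0)$ lies within distance $\delta$ of $\cC$.

\subsubsection{General case: proof of Theorem \ref{th:limit}}
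Let $\kappa_l(x)=l^d\kappa(lx)$, where $\kappa\ge0$ is a Gevrey mollifier supported in the unit ball. After modifying $u$ away from the support of $\rho_0$, we will find Gevrey fields $u^l$ which are uniformly bounded, are supported in a fixed ball, and are gradients if $d\ge3$, such that
\begin{equation}\label{eq:ul}
u^l\to u\ \text{ in } L^2,\qquad m_l:=\min_{t\in[0,1]}\det(I+tDu^l)>0,\qquad \liminf_{l\to\infty}m_l\ge\rho_0\ \text{ a.e.}
\end{equation}
In case (b) it is enough to take $u^l=u*\kappa_l$ with $l$ large.

In case (a), we replace $\psi$ by $\max(\psi,|x|^2/2-A)$. For large $A$ this does not change $\psi$ near the support of $\rho_0$. The new function is convex, and it equals $|x|^2/2-A$ outside a ball, because the old one was Lipschitz. So $u=\nabla\psi-\id$ is now bounded with compact support. We put $u^l=(1-1/l)\,u*\kappa_l$. The matrix
\begin{equation*}
I+Du^l=\frac1l\,I+\Big(1-\frac1l\Big)D^2(\psi*\kappa_l)
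\end{equation*}
is symmetric and positive definite. By the concavity of $\log\det$, we have $m_l=\min(1,\det(I+Du^l))>0$. By Lebesgue's differentiation theorem, $I+Du^l$ converges almost everywhere to the density $D^2_{\rm ac}\psi$ of the absolutely continuous part of the Hessian of $\psi$. McCann's Jacobian equation \cite[Theorem 4.4]{Mc} states that
\begin{equation*}
\rho_0=\rho_1(\nabla\psi)\det D^2_{\rm ac}\psi\quad\text{a.e. on }\{\rho_0>0\}.
\end{equation*}
Since $\rho_0\le1$ and $\rho_1\le1$, this proves \eqref{eq:ul}.

In both cases, we translate the coordinates and choose $K$ and $\cC$ so that the supports of $\rho_0$ and of all the $u^l$ lie in the interior of $K$. The function $m_l\le1$ is uniformly continuous and has a positive infimum $\mu_l$. We set
\begin{equation*}
\varrho^l=\Big(1-\frac1l\Big)\min(\rho_0,m_l)*\kappa_{n_l}+\frac{\mu_l}{4l}.
\end{equation*}
If $n_l$ is large enough, then $0<\varrho^l<m_l$, and $\varrho^l\one_\cC\to\rho_0$ in $L^1$ by \eqref{eq:ul}. The pair $(u^l,\varrho^l)$ satisfies the assumptions of Proposition \ref{pr:approx}, with $2\theta=\mu_l/(4l)$.

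For each $l$ we use \eqref{eq:gevlim} with a small $\delta=\delta_l$. The weak-$*$ topology is metrizable on bounded subsets of $L^\infty$. So we can choose $\delta_l$ in such a way that the corresponding drops satisfy
\begin{equation*}
\one_{\Omega^l(0)}\overset{*}{\rightharpoonup}\rho_0,\qquad \sup_{t,x}|\partial_t\varphi^l(t,x)-u^l(x)|+\|p^l\|_\infty\le\frac1l .
\end{equation*}
Their positions and velocities are uniformly bounded, and their volumes tend to $\int\rho_0$. A dilation \eqref{eq:scale} by factors $\lambda_l\to1$ makes the volumes equal to $\int\rho_0$. Since $\lambda_lu^l(\cdot/\lambda_l)\to u$ in $L^2$, all the requirements of Definition \ref{def:limit} are met. \qed

\subsubsection{Case of two shapes: proof of Theorem \ref{th:drop}}
We apply Theorem \ref{th:limit}(a) with $\rho_i=\one_{\Omega_i}$. By \eqref{eq:weak}, $\one_{\Omega^l(i)}\overset{*}{\rightharpoonup}\one_{\Omega_i}$ for $i=0,1$. Hence
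\begin{equation*}
|\Omega^l(i)\,\triangle\,\Omega_i|=2|\Omega_i|-2|\Omega^l(i)\cap\Omega_i|\longrightarrow0 .
\end{equation*}
By \eqref{eq:weak} with $f(x,v)=|v|^2$, the action of $\varphi^l$ tends to $\int_{\Omega_0}|T(x)-x|^2dx=W(\Omega_0,\Omega_1)^2$. It suffices to take $l$ large. \qed

\begin{thebibliography}{99}
\bibitem{ABZ} T.~Alazard, N.~Burq, C.~Zuily, \emph{Cauchy theory for the water waves system in an analytic framework}, arXiv:2007.08329.
\bibitem{AM} A.~Arbieto, C.~Matheus, \emph{A pasting lemma and some applications for conservative systems}, Ergodic Theory Dynam. Systems 27 (2007), 1399--1417.
\bibitem{Ar} V.~I.~Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier 16 (1966), 319--361.
\bibitem{Br89} Y.~Brenier, \emph{The least action principle and the related concept of generalized flows for incompressible perfect fluids}, J. Amer. Math. Soc. 2 (1989), 225--255.
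\bibitem{Br91} Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.
\bibitem{CL} J.-Y.~Chemin, N.~Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes}, J. Differential Equations 121 (1995), 314--328.
\bibitem{CS} D.~Coutand, S.~Shkoller, \emph{Well-posedness of the free-surface incompressible Euler equations with or without surface tension}, J. Amer. Math. Soc. 20 (2007), 829--930.
\bibitem{DF} G.~De Philippis, A.~Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. IH\'ES 121 (2015), 81--112.
\bibitem{DHM} T.~D.~Drivas, P.~Heslin, G.~Misio{\l}ek, \emph{Distance geometry and a hydrodynamical Hopf-Rinow criterion}, arXiv:2610.03926.
\bibitem{EM} D.~G.~Ebin, J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.
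\bibitem{FK} A.~Figalli, Y.-H.~Kim, \emph{Partial regularity of Brenier solutions of the Monge-Amp\`ere equation}, Discrete Contin. Dyn. Syst. 28 (2010), 559--565.
\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{IPTT} M.~Ifrim, B.~Pineau, D.~Tataru, M.~A.~Taylor, \emph{Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations}, arXiv:2309.05625.
\bibitem{KG} J.~B.~Keller, J.~Geer, \emph{Flows of thin streams with free boundaries}, J. Fluid Mech. 59 (1973), 417--432.
\bibitem{Li} H.~Lindblad, \emph{Well-posedness for the motion of an incompressible liquid with free surface boundary}, Ann. of Math. 162 (2005), 109--194.
\bibitem{LP} J.-G.~Liu, R.~L.~Pego, \emph{Rigidly breaking potential flows and a countable Alexandrov theorem for polytopes}, arXiv:2411.05606.
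\bibitem{LPS} J.-G.~Liu, R.~L.~Pego, D.~Slep\v{c}ev, \emph{Least action principles for incompressible flows and geodesics between shapes}, Calc. Var. Partial Differential Equations 58 (2019), article 179.
\bibitem{Mc} R.~J.~McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.
\bibitem{Mo} C.~B.~Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.
\bibitem{MS} S.~M\"uller, V.~\v{S}ver\'ak, \emph{Convex integration with constraints and applications to phase transitions and partial differential equations}, J. Eur. Math. Soc. 1 (1999), 393--422.
\bibitem{Sh} A.~I.~Shnirelman, \emph{The geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid}, Mat. Sb. 128 (1985), 82--109.
\bibitem{Su} Q.~Su, \emph{On the transition of the Rayleigh-Taylor instability in 2d water waves}, arXiv:2007.13849.
\bibitem{Wu97} S.~Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 2-D}, Invent. Math. 130 (1997), 39--72.
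\bibitem{Wu99} S.~Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 3-D}, J. Amer. Math. Soc. 12 (1999), 445--495.
\end{thebibliography}
\end{document}
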